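\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Rem}{\mathrm{Rem}}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}}

\title{A doubly elliptic AGT relation in 6d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $N$-point chiral blocks of the elliptic $W$-algebra of a circular quiver with $M$ nodes coincide, at generic momenta and up to an explicit product, with the $\mathbb{R}^4\times\mathbb{T}^2$ Nekrasov partition function of the $U(M)^N$ theory. The blocks of the elliptic Virasoro algebra arise as a degeneration. Equivalently, the refined amplitude of a doubly periodic brane web does not depend on the preferred direction, which gives the T-duality and triality of $A$-type little string partition functions for all $M$ and $N$. The identities hold as formal series and are proved by wall-crossing in the elliptic Hall algebra.
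\end{abstract}

\section{Introduction}
Localization has turned many questions about supersymmetric gauge theories into questions about sums over partitions. The AGT correspondence \cite{AGT,Wyllard} identifies such sums with chiral blocks of the $W_M$ algebra. The gauge groups have rank $M$, the positions of the vertex operators are the instanton counting parameters, and the internal momenta are the Coulomb moduli. A 6d version was proposed by Nieri \cite{Nieri}, see also \cite{IKY}. He defined an elliptic Virasoro algebra and conjectured that its blocks are $\mathbb{R}^4\times\mathbb{T}^2$ Nekrasov partition functions. He verified this at the special Coulomb moduli which correspond to finitely many screening charges.

In this paper we prove the relation
\[
\cZ_{\rm pert}\;\cB^{(N)}_{e\text{-}W(\widehat A_{M-1})}
=\widetilde\cZ_{\rm pert}\;\cZ^{\mathbb{R}^4\times\mathbb{T}^2}_{\rm inst}\big[U(M)^N\big]~,
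\]
for all $M,N\geq1$ and generic parameters. Here $\cB$ is the $N$-point block of the elliptic $W$-algebra of a circular quiver, and the two prefactors are explicit infinite products. The dictionary is the original AGT one. Both sides are elliptic, with two independent nomes. This is the last step in the sequence of table \ref{tab}, and the elliptic Virasoro blocks of \cite{Nieri} with equal external momenta $\gamma_\infty=\gamma_0$ are a limit of it.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c}
Periodic directions & Chiral blocks of & $\cZ_{\rm inst}$ with $U(M)$ nodes\\ \hline
0 & $q$-$W_M$ & 5d linear quiver\\
1 & $e$-$W_M$ & 5d circular quiver\\
2 & $e$-$W(\widehat A_{M-1})$ & 6d circular quiver
\end{tabular}
\caption{The AGT relation, by number of periodic directions of the brane web.}\label{tab}
\end{table}

Let us recall what has been established since \cite{Nieri}. Kimura and Pestun \cite{KP} defined elliptic $W$-algebras for any quiver. They showed that correlators of infinitely many screening charges give Nekrasov functions at generic Coulomb moduli. In this identification, as in \cite{Nieri}, the rank of the gauge group is the number of insertion points. Passing to the AGT dictionary requires the fiber/base duality, that is, a change of the preferred direction of the refined topological vertex \cite{IKV,MMZ}. For planar webs this is understood through the work of Negu\c{t} \cite{NegutAGT}, Fukuda, Ohkubo and Shiraishi \cite{FOS1} and Arbesfeld \cite{Arbesfeld}. One periodic direction can then be added by taking a trace \cite{FOS2}, because the change of basis between the two descriptions cancels by cyclicity. This accounts for the first two lines of table \ref{tab}.

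With two periodic directions the cancellation fails. The change of basis mixes horizontal and vertical legs, and it is not the same on the incoming and outgoing sides. The duality is nevertheless expected, as the T-duality of $A$-type little strings \cite{HIV,KKL,HIR1}. So are a triality and a larger family of dualities \cite{HIR2,BHIR1,BHIR2}, whose derivations take the independence of the preferred direction as an input. For $q=t$ there is no preferred direction \cite{AKMV}, and for $M=N=1$ the duality follows from Waelder's product formula \cite{Waelder,RW}. The Donaldson-Thomas theory of these geometries is studied in \cite{Bryan,Leigh}. We are not aware of an earlier proof of the refined duality for general $M$ and $N$.

Our method is to rotate the preferred direction through all rational slopes, one at a time. The vertex operators are those of Awata, Feigin and Shiraishi \cite{AFS}. The idea that coproducts of different slopes are related by products of Heisenberg twists is also known \cite{OS,NegutR,Zenkevich}, and we prove the version we need. The new step is that each twist leaves the amplitude on the torus unchanged. This reduces to the fact that the two L-shaped paths around a rectangle have the same weight.

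The plan is as follows. Section \ref{sec:alg} introduces the algebra and the operator attached to a brane crossing. Section \ref{sec:wall} proves the invariance of correlators under wall-crossing. Section \ref{sec:nek} evaluates them and derives the dualities and the AGT relation. Section \ref{sec:out} discusses the scope of the result. Notation and three computations are in the appendices.

\section{Elliptic Hall algebra}\label{sec:alg}
In this section we describe the algebra, its coproducts and two of its modules, and construct an intertwiner between their tensor products. We work over $\F=\mathbb{Q}(q^{1/2},t^{1/2})$. A bar inverts $q$ and $t$ and fixes all other variables. We set
\[
p=qt^{-1}~,\qquad \omega=(1-q)(1-t^{-1})~,\qquad \alpha_n=(\omega_n-\bar\omega_n)/n~,
\]
where $f_n$ is $f$ with every variable raised to the $n$th power. The symbols $\Exp$, $\tau$, $Y_\lambda$, $E_{\lambda\mu}$ and $\sN_{\lambda\mu}$ are defined in appendix \ref{app:fun}.

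\subsection{Defining relations}
By a vector we mean a non-zero $x\in\Z^2$ together with a choice of $\arg x\in\mathbb{R}$. Its rotation by $k\pi$ is denoted by $x[k]$. A basis is a pair $(a,b)$ with $\det(a,b)=1$ and $0<\arg b-\arg a<\pi$. If $i>0$ or $j>0$, the vector $ia+jb$ is given its argument in $(\arg b-\pi,\arg a+\pi)$.

The elliptic Hall algebra $\cE$ \cite{BS} has generators $P_x$ and invertible central elements $K_x$, the latter independent of the choice of argument. For primitive $s$ put $\sum_{k\geq0}\Psi_{ks}z^k=\exp\sum_{n>0}\alpha_nP_{ns}z^n$. The relations are
\begin{align}
K_{x+y}&=K_xK_y~, & P_{x[2]}&=K_x^{-1}P_x~,\label{R0}\\
[P_{ks},P_{ns}]&=0~, & [P_{ks},P_{ns[1]}]&=\delta_{kn}(1-K_s^n)/\alpha_n~,\label{R1}\\
[P_x,P_y]&=\Psi_{x+y}/\alpha_1~. &&\label{R2}
\end{align}
In (\ref{R1}) we take $k,n>0$. In (\ref{R2}) we require that $\arg x<\arg(x+y)<\arg y<\arg x+\pi$, that $x$ or $y$ is primitive, and that the triangle $(0,x,x+y)$ has no interior lattice point. The algebra is graded by $\deg P_x=x\in\Z^2$. For any basis it is generated by $P_a,P_b,P_{a[1]},P_{b[1]}$ and the $K$'s \cite{BS}. Any two bases are related by an automorphism, since the relations only involve the oriented lattice.

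{\it Remark}. After adjoining square roots of the $K$'s, this is the presentation in \cite[\S1.1]{SV} with $(\sigma,\bar\sigma)=(q,t^{-1})$. The dictionary is $K_{(i,j)}=\kappa_{(j,i)}^2$ and $P_{(i,j)}=\kappa_{(j,i)}^{-k}u_{(j,i)}$ for $k\pi\leq\arg(i,j)<(k+1)\pi$.

\subsection{Coproducts}
We call $\deg f$ the weight of $f\otimes g$. We allow infinite sums of fixed total degree whose weights lie in a translate of a given pointed cone. For primitive $s$ there is an algebra homomorphism $\Delta_s^-$ with $\Delta^-_s(K_x)=K_x\otimes K_x$ and
\begin{equation}\label{Dminus}
\begin{aligned}
\Delta^-_s(P_{ns})&=P_{ns}\otimes1+1\otimes P_{ns}~,\\
\Delta^-_s(P_{ns[1]})&=P_{ns[1]}\otimes1+K_s^n\otimes P_{ns[1]}~,\\
\Delta^-_s(P_y)&=P_y\otimes1+\textstyle\sum_{k\geq0}\Psi_{ks}\otimes P_{y-ks}~,\\
\Delta^-_s(P_{y[1]})&=K_y\otimes P_{y[1]}+\textstyle\sum_{k\geq0}K_s^kP_{(y-ks)[1]}\otimes\Psi_{ks[1]}~,
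\end{aligned}
\end{equation}
for every $y$ such that $(s,y)$ is a basis. It is the Drinfeld coproduct \cite{DI,BS} followed by the automorphism $f\otimes g\mapsto K_{\deg g}^{-1/2}f\otimes g$. We define
\begin{equation}
R_s=\exp\sum_{n>0}\alpha_nP_{ns}\otimes P_{ns[1]}~,\qquad \Delta_s^+(f)=R_s\Delta_s^-(f)R_s^{-1}~.
\end{equation}
For a basis $(a,b)$ we then have, with all sums over $k\geq0$,
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
f&\Delta_a^+(f)&\Delta_b^-(f)\\ \hline
P_a&1\otimes P_a+P_a\otimes K_a&1\otimes P_a+\sum P_{a+kb}\otimes K_a\Psi_{kb[1]}\\
P_{a[1]}&P_{a[1]}\otimes1+1\otimes P_{a[1]}&P_{a[1]}\otimes1+\sum\Psi_{kb}\otimes P_{(a+kb)[1]}\\
P_b&1\otimes P_b+\sum P_{b+ka}\otimes\Psi_{ka[1]}&1\otimes P_b+P_b\otimes1\\
P_{b[1]}&P_{b[1]}\otimes1+\sum K_b\Psi_{ka}\otimes P_{(b+ka)[1]}&P_{b[1]}\otimes1+K_b\otimes P_{b[1]}
\end{array}
\end{equation}
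Let $J_{ab}$ be the product of the $R_s$ over primitive $s$ with $\arg a<\arg s<\arg b$, with larger arguments on the left.

\stmt{Lemma 1} {\it For any basis, $J_{ab}\Delta_a^+(f)J_{ab}^{-1}=\Delta_b^-(f)$ for all $f\in\cE$.}

\medskip
The table and the lemma are verified in appendix \ref{app:twist}. From now on $a=(1,0)$ and $b=(0,1)$, with arguments $0$ and $\pi/2$.

\subsection{Free field representation}
Let $\Lambda=\F[X_1,X_2,\dots]$ be the ring of symmetric functions, with degree operator $d$, and let
\[
D(z)=\Exp[-zX]\,\tau[\omega/z]~,\qquad D^*(z)=\Exp[zX]\,\tau[-\bar\omega/z]~.
\]
We use the Fock representation \cite{SV,FT,FHHSY} in the following form. There is an $\cE$-module $\cV=\Lambda$ with $K_a=p^{-1}$, $K_b=1$ and
\begin{equation}\label{Vhor}
\begin{aligned}
P_{na}&=-X_n/\omega_n~, & \textstyle\sum_{k\in\Z}P_{b+ka}z^k&=D(z)/\omega~,\\
P_{na[1]}&=n\,\partial/\partial X_n~, & \textstyle\sum_{k\in\Z}P_{(b-ka)[1]}z^k&=-D^*(z)/\bar\omega~.
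\end{aligned}
\end{equation}
Put $\sE(z)=\sum_{k\in\Z}P_{a+kb}z^{-k}$ and $\sF(z)=\sum_{k\in\Z}P_{(a-kb)[1]}z^{-k}$. On the modified Macdonald polynomials $H_\lambda=\widetilde H_\lambda(X;q,t^{-1})$ the action is
\begin{equation}\label{Vver}
\begin{aligned}
P_{nb}H_\lambda&=(Y_\lambda/\omega)_nH_\lambda~, &
\sE(z)H_\lambda&=-\omega^{-1}\textstyle\sum_{\chi\in\Add\,\lambda}d^+_{\lambda,\chi}\,\delta(z/\chi)H_{\lambda+\chi}~,\\
P_{nb[1]}H_\lambda&=-(\bar Y_\lambda/\bar\omega)_nH_\lambda~, &
\sF(z)H_\lambda&=\textstyle\sum_{\chi\in\Rem\,\lambda}d^-_{\lambda,\chi}\,\delta(z/\chi)H_{\lambda-\chi}~.
\end{aligned}
\end{equation}
Here $\delta(z)=\sum_{k\in\Z}z^k$, and the Pieri coefficients \cite{GT} are
\begin{equation}\label{pieri}
d^+_{\lambda,\chi}=\Exp[\chi\bar Y_\lambda-1]~,\qquad d^-_{\lambda,\chi}=\omega^{-1}\Exp[-p\chi\bar Y_\lambda-1]~.
\end{equation}

A second module is obtained by reflection. For $x=(i,j)$ let $x'=(-j,-i)$, with $\arg x'=3\pi/2-\arg x$. Since $\bar\alpha_n=-\alpha_n$, the rules $\sigma(P_x)=-P_{x'}$ and $\sigma(K_x)=K_{x'}^{-1}$ define an involutive automorphism of $\cE$ which acts on scalars by the bar. Let $\iota$ be the automorphism of $\Lambda$ which acts on scalars by the bar and sends $X_n$ to $-X_n$. We let $\cH$ be $\Lambda$ with $f$ acting as $\iota\,\sigma(f)\,\iota$. By (\ref{Vhor}), on $\cH$ we have $K_a=1$, $K_b=p$ and
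\begin{equation}\label{Hhor}
P_{nb}=n\,\partial/\partial X_n~,\quad P_{nb[1]}=-X_n/\bar\omega_n~,\quad \sE=D/\omega~,\quad \sF=-D^*/\bar\omega~.
\end{equation}

An element of degree $(i,j)$ shifts $d$ by $i$ on $\cV$ and by $-j$ on $\cH$. Hence the infinite sums above act locally finitely on $\cH\otimes\cV$. They also act on the completion $\cV\widehat\otimes\cH$ of $\cV\otimes\cH$ by degree.

\subsection{Vertex operators}
Let $m$ be an indeterminate and $\zeta_m(i,j)=m^{i-j}p^{-(i+j)/2}$. For any of the coproducts $\Delta$, we call $C:\cH\otimes\cV\to\cV\widehat\otimes\cH$ a $\Delta$-intertwiner if
\begin{equation}\label{int}
C\,\Delta(f)=\zeta_m(\deg f)\,\Delta(f)\,C
\end{equation}
for all homogeneous $f$. It is normalized if its vacuum matrix element is 1.

\stmt{Lemma 2} {\it There is a unique normalized $\Delta_b^-$-intertwiner $C^b(m)$. With $u=p^{1/2}m$ and $C^b(g\otimes H_\lambda)=\sum_\mu H_\mu\otimes C_{\lambda\mu}\,g$, it is given by
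\begin{equation}\label{cross}
C_{\lambda\mu}=p^{-|\lambda|}\Exp[E_{\mu\mu}-uE_{\lambda\mu}]\;u^d\,
\Exp\big[X(Y_\lambda-Y_\mu/u)/\omega\big]\,\tau[u\bar Y_\mu-p\bar Y_\lambda]~.
\end{equation}}

Up to normalization this is the product of two vertices of \cite{AFS}, with vertical preferred direction. Appendix \ref{app:cross} gives a direct proof in our conventions. The matrix elements are polynomials in $m$.

To make the horizontal direction preferred, let $\rho(g\otimes g')=\iota g'\otimes\iota g$ and $C^a=\rho\,C^b\rho$. Conjugation by $\rho$ sends $f\otimes f'$ to $\sigma f'\otimes\sigma f$. By (\ref{table}) it therefore sends $\Delta_b^-(f)$ to $\Delta_a^+(\sigma f)$. Since $\overline{\zeta_m(x)}=\zeta_m(x')$, the operator $C^a$ is a normalized $\Delta_a^+$-intertwiner. By lemma 1, $J_{ab}C^aJ_{ab}^{-1}$ is a $\Delta^-_b$-intertwiner. It is normalized, because $J_{ab}$ fixes the incoming vacuum and the outgoing dual vacuum. Uniqueness gives
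\begin{equation}\label{CJC}
C^b=J_{ab}\,C^a\,J_{ab}^{-1}~.
\end{equation}
The two factors $J_{ab}$ act on $\cV\widehat\otimes\cH$ and on $\cH\otimes\cV$ respectively. They are different operators and do not cancel in a trace.

\section{Correlators and wall-crossing}\label{sec:wall}
In this section we glue vertex operators along a square grid on the torus, and show that $C^a$ and $C^b$ give the same result.

\subsection{Periodic webs}
A web $w$ consists of a finite quotient $G$ of $\Z^2$ and variables $m_c,h_c,v_c$ for $c\in G$. The variable $m_c$ belongs to the crossing $c$, while $h_c$ and $v_c$ belong to the edges from $c$ to $c+a$ and to $c+b$. The faces of the web must close, which means
\begin{equation}\label{close}
h_c\,m_{c+a}=m_{c+b}\,h_{c+b}~,\qquad v_c\,m_{c+b}=m_{c+a}\,v_{c+a}~.
\end{equation}
For $G=\Z_N\times\Z_M$ these are the K\"ahler parameters of the threefold $X_{N,M}$ at a generic point of its moduli space \cite{BHIR2}. Monomials are elements of the abelian group generated by these variables modulo (\ref{close}). The order of a monomial is its total degree in the $h$'s and $v$'s.

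Let $C(m):\cH\otimes\cV\to\cV\widehat\otimes\cH$ have matrix elements in $\F[m]$. We place $C(m_c)$ at each site. We feed its $\cH$ output into the site $c+a$ through $(p^{-1/2}h_c)^d$, and its $\cV$ output into the site $c+b$ through $(p^{1/2}v_c)^d$. The full contraction is denoted by $\cA_w(C)$. It is a formal series with finitely many terms of each order.

\subsection{Crossing one wall}
\stmt{Lemma 3} {\it Let $s=(s_1,s_2)$ be primitive with $0<\arg s<\pi/2$, and let $C$ be a $\Delta_s^-$-intertwiner with matrix elements in $\F[m]$. Then $\cA_w(R_sCR_s^{-1})=\cA_w(C)$.}

\medskip
{\it Proof}. The operator $R_s$ is a product of factors $\exp(A\otimes B)$, with $A=P_{ns}$ and $B=\alpha_nP_{ns[1]}$. Only finitely many of them matter at a given order, and each commutes with the generators of the other modes. It is therefore enough to treat one $n$, using (\ref{int}) only for $A$ and $B$.

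Let $k_1=p^{ns_2}$ and $k_2=p^{-ns_1}$ be the values of $K_s^n$ on $\cH$ and $\cV$, and put $\kappa_i=1-k_i\neq0$. Since $A$ lowers the degree on $\cH$ and $B$ lowers it on $\cV$, relation (\ref{R1}) gives
\[
\begin{aligned}
\cH&=\F[x]\otimes\ker A~, & A&=\kappa_1\partial_x~, & B&=x~,\\
\cV&=\F[y]\otimes\ker B~, & A&=y~, & B&=-\kappa_2\partial_y~.
\end{aligned}
\]
The twist does not act on the two kernels. We may thus fix a homogeneous basis vector of the kernel on each edge, and compare the remaining sums over the oscillators $x$ and $y$.

What is left of $C(m_c)$ maps polynomials in $x,y$ to power series. Let $g_c=\zeta_{m_c}(ns)$, and let $\cK_c$ be $C(m_c)\,e^{\xi x+\eta y}$ with the output variables rescaled by $x\to g_cx$ and $y\to y/g_c$. By (\ref{Dminus}), the relations (\ref{int}) for $A$ and $B$ read
\[
(\kappa_1\xi+\partial_\eta)\cK_c=(\kappa_1\partial_x+y)\cK_c~,\qquad
(\partial_\xi-k_1\kappa_2\eta)\cK_c=(k_2x-\kappa_2\partial_y)\cK_c~.
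\]
Their general solution is
\begin{equation}\label{Kminus}
\cK_c=\exp(k_2\,x\xi+y\eta-\kappa_1\kappa_2\,\xi\eta)\,f_c(x+\kappa_1\eta,\;y-\kappa_2\xi)~,
\end{equation}
with $f_c$ an arbitrary power series. The twist multiplies $\cK_c$ by $e^{xy}$ on the output side and by $e^{\kappa_1\kappa_2\xi\eta}$ on the input side, so it replaces $\cK_c$ by
\begin{equation}\label{Kplus}
\cK_c^+=\exp(k_2\,x\xi+y\eta+xy)\,f_c(x+\kappa_1\eta,\;y-\kappa_2\xi)~.
\end{equation}
At each order the contraction is multilinear in the $f_c$ and involves finitely many of their coefficients. Hence it suffices to take
\[
f_c=\exp\big(\phi_c(x+\kappa_1\eta)+\psi_c(y-\kappa_2\xi)\big)~,
\]
with formal sources $\phi_c,\psi_c$.

To contract, we apply $\exp\sum_c(\mathsf{h}_c\,\partial_{x_c}\partial_{\xi_{c+a}}+\mathsf{v}_c\,\partial_{y_c}\partial_{\eta_{c+b}})$ to the product of the kernels and set all oscillator variables to zero. The propagators are
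\[
\mathsf{h}_c=(p^{-1/2}h_c)^{ns_2}/g_c~,\qquad \mathsf{v}_c=(p^{1/2}v_c)^{ns_1}g_c~.
\]
The conditions (\ref{close}) imply that they are flat:
\begin{equation}\label{flat}
\mathsf{v}_c\,\mathsf{h}_c=\mathsf{h}_{c+b}\,\mathsf{v}_{c+a}~.
\end{equation}

All kernels are now Gaussian, so by Wick's theorem the result is the exponential of a sum over closed loops and open chains. Orient horizontal propagators to the east and vertical ones to the south. Then each chain runs from a source $\phi$ to a source $\psi$. The following weights are the same for (\ref{Kminus}) and (\ref{Kplus}):
\[
\begin{array}{c|ccc}
&\text{start}&\text{go straight}&\text{end}\\ \hline
\text{moving east}&1&k_2&-\kappa_2\\
\text{moving south}&\kappa_1&1&1
\end{array}
\]
The only turn allowed by (\ref{Kminus}) is from east to south, with weight $-\kappa_1\kappa_2$. The only turn allowed by (\ref{Kplus}) is from south to east, with weight 1.

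In either case a closed loop cannot turn, and a chain turns at most once. Loops and straight chains contribute equally in the two cases. After lifting to $\Z^2$, a chain with a turn is determined by its starting site $c$ and its endpoint $c+ia-jb$, with $i,j\geq1$. Its vertex weights multiply to $-\kappa_1\kappa_2k_2^{i-1}$ in both cases. The two chains follow opposite sides of the same rectangle, so by (\ref{flat}) their propagators have the same product. \hfill$\square$

\subsection{Changing the preferred direction}
\stmt{Proposition 4} {\it For every web, $\cA_w(C^a)=\cA_w(C^b)$.}

\medskip
{\it Proof}. For primitive $s$ inside the quadrant, let $J_{as}$ be the ordered product of the twists strictly between $a$ and $s$, and put $C^s=J_{as}C^aJ_{as}^{-1}$. There is a finite sequence of vectors from $a$ to $s$ in which consecutive vectors form a basis. Applying lemma 1 along it shows that $C^s$ is a $\Delta_s^-$-intertwiner. Its matrix elements are finite linear combinations of those of $C^a$, so lemma 3 applies.

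The terms of order less than $r$ involve only states of degree less than $r$ on every edge. On matrix elements between such states, $R_s$ acts trivially unless $s_1,s_2<r$. Thus in (\ref{CJC}) only finitely many walls affect these terms, and by lemma 3 none of them changes $\cA_w$. \hfill$\square$

\section{6d Nekrasov partition function}\label{sec:nek}
In this section we evaluate the two correlators, derive the dualities of the partition function, and translate them into the AGT relation.

\subsection{Evaluation of the correlator}
Let $N$ be the order of $a$ in $G$, and let $M=|G|/N$ be the number of rows. Put
\[
x_{c,k}=\prod_{l=0}^{k-1}m_{c+la}h_{c+la}~,\qquad q'=x_{c,N}~.
\]
By (\ref{close}) we have $x_{c+b,k}=x_{c,k}m_{c+ka}/m_c$, so $q'$ does not depend on $c$. We define $\cZ^w=\cZ^w_{\rm pert}\cZ^w_{\rm inst}$ by
\begin{align}
\cZ^w_{\rm pert}&=\frac{1}{(q';q')_\infty^{M}}\Exp\Big[\frac1\omega\sum_{c\in G}\sum_{k\geq1}x_{c,k}\big(p^{1/2}m_{c+ka}+p^{1/2}m_c^{-1}-1-p\big)\Big]~,\label{pert}\\
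\cZ^w_{\rm inst}&=\sum_{\{\lambda_c\}}\prod_{c\in G}(p^{-1/2}v_{c-b})^{|\lambda_c|}\prod_{k=0}^{N-1}\frac{\sN_{\lambda_c\lambda_{c+ka+b}}(p^{1/2}x_{c,k}m_{c+ka})}{\sN_{\lambda_c\lambda_{c+ka}}(x_{c,k})}~,\label{inst}
\end{align}
where the Nekrasov factors have nome $q'$. This is the amplitude of $M$ periodic strips glued in a circle \cite{HKLV,HI}. It is the $\mathbb{R}^4\times\mathbb{T}^2$ partition function of the $U(N)^M$ quiver.

We claim that $\cA_w(C^b)=\cZ^w$. Use the Macdonald basis on the vertical edges, with $\lambda_c$ on the edge entering $c$. Write $Y_c=Y_{\lambda_c}$ and $u_c=p^{1/2}m_c$. Each row gives a trace over $\cH$ of operators (\ref{cross}). Move the degree operators to the left and apply (\ref{wick}). Apart from the scalars in (\ref{cross}), the product of the $M$ traces is
\[
\frac{1}{(q';q')_\infty^M}\Exp\Big[\frac1\omega\sum_c\sum_{k\geq1}x_{c,k}\,\big(u_{c+ka}\bar Y_{c+ka+b}-p\,\bar Y_{c+ka}\big)\big(Y_c-Y_{c+b}/u_c\big)\Big]~.
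\]
Now substitute $Y_\lambda\bar Y_\mu=1-\omega E_{\lambda\mu}$. The part without $E$ is (\ref{pert}). The two terms containing $\bar Y_{c+ka+b}$ are completed at $k=0$ by the scalars in (\ref{cross}). They give the first summand in (\ref{Nexp}) for the numerators and denominators of (\ref{inst}). The two terms containing $\bar Y_{c+ka}$ give the second summand, because $q'/x_{c,k}=x_{c+ka,N-k}$. The edge weights and the factors $p^{-|\lambda|}$ give the powers of $p^{-1/2}v$. This proves the claim.

Let $w^T$ be the transposed web, obtained by exchanging $a\leftrightarrow b$ and $h\leftrightarrow v$. We have $C^a=\rho\,C^b\rho$, and the signs introduced by $\iota$ occur twice on each edge. Hence $\cA_w(C^a)=\overline{\cA_{w^T}(C^b)}$, and proposition 4 becomes
\begin{equation}\label{bardual}
\cZ^w=\overline{\cZ^{w^T}}~.
\end{equation}

\subsection{Dualities}
There are three further moves on webs, which keep $G$ and change its generators:
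\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|ccc}
&(a,b)\to&m_c\to&h_c\to&v_c\to\\ \hline
\text{flop}&(a,-b)&m_c^{-1}&m_ch_cm_{c+a}&m_cv_{c-b}m_{c-b}\\
\text{shear}&(a,a-b)&h_c&m_{c+a}&v_{c+a-b}\\
\text{rotation}&(-a,-b)&m_c&h_{c-a}&v_{c-b}
\end{array}
\]
Each preserves (\ref{close}). Let $\widehat\cZ^w=\Exp[p^{1/2}\sum_cm_c/\omega]\,\cZ^w$, which includes the conifold factors and is expanded in all the variables. In appendix \ref{app:moves} we check, term by term, that
\begin{equation}\label{moves}
\cZ^{{\rm flop}\,w}=\cZ^w~,\qquad \widehat\cZ^{{\rm shear}\,w}=\widehat\cZ^w~,\qquad \cZ^{{\rm rot}\,w}=\overline{\cZ^w}~.
\end{equation}
Identities of this kind, which keep the preferred direction fixed, are familiar \cite{Taki,BHIR1}. Together with (\ref{bardual}) they give our main result.

\stmt{Theorem 5} {\it For every web, $\cZ^w=\cZ^{w^T}$ and $\widehat\cZ^w=\widehat\cZ^{w^T}$.}

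\medskip
{\it Proof}. Applying transposition, flop, transposition and flop in turn gives the rotation. By (\ref{bardual}) and (\ref{moves}) this sequence bars $\cZ$ twice, so $\cZ^w=\cZ^{{\rm rot}\,w}=\overline{\cZ^w}$. The bar can therefore be dropped from (\ref{bardual}). The conifold factors of $w$ and $w^T$ are the same. \hfill$\square$

\stmt{Corollary 6} {\it Let $G=\Z_N\times\Z_M$ and $k=\gcd(M,N)$.
\begin{enumerate}
\item[(i)] The $U(N)^M$, $U(M)^N$ and $U(MN/k)^k$ partition functions $\widehat\cZ$, obtained by expanding in $v$, $h$ and $m$ respectively, are equal.
\item[(ii)] Suppose $M'N'=MN$ and $\gcd(M',N')=k$. After a monomial change of variables, the plethystic logarithms of $\widehat\cZ$ for $X_{N,M}$ and $X_{N',M'}$ agree, except that finitely many terms $p^{1/2}Q/\omega$ are replaced by $p^{1/2}Q^{-1}/\omega$.
\end{enumerate}}

{\it Proof}. For (i), use $w$, $w^T$ and $({\rm shear}\,w)^T$. The orders of $a$, $b$ and $a-b$ in $G$ are $N$, $M$ and $MN/k$. For (ii), the two lattices of periods have the same Smith normal form, so they are related by $GL(2,\Z)$. This group is generated by transposition, flop and shear. Only the flop changes $\widehat\cZ$, and it does so by inverting the $m_c$ in the conifold factors. \hfill$\square$

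\medskip
These are the triality of \cite{BHIR2} and the duality proposed in \cite{HIR2}. For $M=1$, theorem 5 expresses the generating function of equivariant elliptic genera of rank $N$ instanton moduli spaces through the $U(1)^N$ sum of M-strings.

{\it Remark}. As a check, take $N=2$ and $M=1$, where (\ref{close}) forces $m_0=m_1=m$ and $v_0=v_1=v$. Put $F=\big(p^{1/2}(1+m^2)-(1+p)m\big)/\omega$. Expanding (\ref{pert}) and (\ref{inst}) by hand, the coefficient of $h_0v$ is $F(F+m)(2-\omega-\bar\omega)$ for both $w$ and $w^T$.

\subsection{Chiral blocks}
Let $G=\Z_N\times\Z_M$ and write $c=(j,i)$. Define $A_{ij}$ for $i,j\in\Z$, up to a common factor, by
\[
A_{ij}/A_{i,j+1}=m_ch_c~,\qquad A_{ij}/A_{i+1,j}=p^{1/2}m_c~.
\]
This is consistent by the first condition in (\ref{close}). The second implies the balancing condition $\prod_{j=1}^NA_{ij}^2=\prod_{j=1}^NA_{i-1,j}A_{i+1,j}$.

The elliptic $W$-algebra of the circular quiver has one screening current for each node \cite{KP}. If $I_i$ is the set of screening variables at node $i$, the free field integrand is
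\[
\Upsilon=\prod_{i=1}^M\;\prod_{z\in I_i}z^{\xi_i}\prod_{z\neq z'\in I_i}\frac{\Gamma(tz/z';q,q')}{\Gamma(z/z';q,q')}\prod_{z\in I_i,\,z'\in I_{i+1}}\frac{\Gamma(z/z';q,q')}{\Gamma(tz/z';q,q')}~.
\]
The middle factor is the elliptic Vandermonde measure of \cite{Nieri}. Following \cite{KP}, the generic $N$-point block is the sum over $N$ infinite strings of screening variables at each node:
\[
\cB=\sum_{\{\lambda_{ij}\}}\frac{\Upsilon(\lambda)}{\Upsilon(\emptyset)}~,\qquad
I_i=\big\{A_{ij}\,q^{(\lambda_{ij})_\ell}\,t^{1-\ell}\;:\;1\leq j\leq N,\ \ell\geq1\big\}~,
\]
with $\lambda_{M+1,j}=\lambda_{1j}$. The products over $\ell$ are evaluated inside $\Exp$, using $\sum_\ell q^{\lambda_\ell}t^{1-\ell}=Y_\lambda/(1-t^{-1})$. By (\ref{gamma}) and (\ref{Nexp}) this gives, with $\fq_i=q^{\xi_i}$,
\begin{equation}\label{block}
\cB=\sum_{\{\lambda_{ij}\}}\prod_{i=1}^M\fq_i^{\sum_j|\lambda_{ij}|}\prod_{j,k=1}^N\frac{\sN_{\lambda_{ij}\lambda_{i+1,k}}(A_{ij}/A_{i+1,k})}{\sN_{\lambda_{ij}\lambda_{ik}}(A_{ij}/A_{ik})}~.
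\end{equation}

This differs from (\ref{inst}) only in the factors with $k<j$, whose arguments in (\ref{inst}) carry an extra $q'$. Apply (\ref{Nshift}) to them. The signs, the powers of $p$ and the factors $T_\lambda$ cancel in the product over $i$. We find $\cB=\cZ^w_{\rm inst}$, provided that
\begin{equation}\label{coupling}
\fq_i=p^{-1/2}\,v_{(j,i-1)}\prod_{1\leq k<j}\frac{A_{i+1,k}}{A_{ik}}\prod_{j<k\leq N}\frac{A_{ik}}{A_{i-1,k}}~.
\end{equation}
The right side does not depend on $j$, by (\ref{close}). Theorem 5 now yields the relation announced in the introduction.

\stmt{Theorem 7} {\it With the identification (\ref{coupling}),
\begin{equation}\label{AGT}
\cZ^w_{\rm pert}\;\cB=\cZ^{w^T}_{\rm pert}\;\cZ^{w^T}_{\rm inst}~.
\end{equation}
The last factor is the $\mathbb{R}^4\times\mathbb{T}^2$ instanton partition function of the $U(M)^N$ theory, with nome $q''=\prod_{i=1}^Mm_{(j,i)}v_{(j,i)}$.}

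\medskip
Up to monomials in the masses $m_c$ and in $p^{1/2}$, the dictionary is
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
\text{Block}&M\text{ nodes}&N\text{ points}&A_{ij}/A_{i,j+1}&q^{\xi_i}\\ \hline
\text{Gauge theory}&\text{rank }M&N\text{ nodes}&\text{instanton parameters}&\text{Coulomb moduli}
\end{array}
\]

Finally, we recover the setting of \cite{Nieri}. Take $M=3$ and set $v_{(j,0)}=v_{(j,2)}=0$. This is allowed because (\ref{close}) is homogeneous in the $v$'s of each row. Only the partitions $\lambda_j=\lambda_{2j}$ survive. With $(\bar Q_j,A_j,Q_j^{-1})=(A_{1j},A_{2j},A_{3j})$, the block (\ref{block}) becomes
\[
\cB=\sum_{\{\lambda_j\}}\fq_2^{\sum_j|\lambda_j|}\prod_{j,k=1}^N\frac{\sN_{\emptyset\lambda_k}(\bar Q_j/A_k)\,\sN_{\lambda_j\emptyset}(A_jQ_k)}{\sN_{\lambda_j\lambda_k}(A_j/A_k)}~.
\]
Here $\bar Q_j$ is an independent mass, as in \cite{Nieri}. At $A_jQ_j=t^{r_j}$ this is the normalized elliptic Virasoro block of \cite{Nieri}, with $r_j$ screening charges around the $j$th point. The third row of the web is auxiliary and allows the products $Q_j\bar Q_j$ to differ. The only remaining constraint is $\prod_jA_j^2Q_j/\bar Q_j=1$, which corresponds to $\gamma_\infty=\gamma_0$.

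On the right side of (\ref{AGT}) we now have $q''=0$. Every Nekrasov factor which couples the third row to the other two equals 1. Dividing (\ref{AGT}) by its value at $\fq_2=0$, we obtain
\[
\cB=\cZ^{\rm 5d}\big[U(2)^N\big]\Big/\cZ^{\rm 5d}\big[U(2)^N\big]_{\fq_2=0}~,
\]
where $\cZ^{\rm 5d}$ includes its perturbative part. This holds for generic $A_jQ_j$. It is the second line of table \ref{tab}, the case accessible by the methods of \cite{FOS1,FOS2}.

\section{Discussion and outlook}\label{sec:out}
Relation (\ref{AGT}) gives the operator product expansion of an elliptic block to all orders. The intermediate states are labelled by $M$-tuples of partitions, and their coefficients are products of theta functions in the momenta. The second nome $q''$ is not visible as a modulus in the definition of the block, where it is a monomial in the couplings $\fq_i$ and the masses.

The result has three limitations. All identities are between formal series, and we make no claim about convergence. The blocks are defined by their free field representation, and we have not characterized them by Ward identities alone. Finally, the closure conditions (\ref{close}) are essential for the flatness (\ref{flat}), so the elliptic Virasoro blocks with $\gamma_\infty\neq\gamma_0$ are not covered.

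The proof of lemma 3 uses only a Heisenberg subalgebra and the closure of the faces. It may therefore extend to other modules, for instance those describing surface defects. It would also be interesting to determine the automorphic properties of $\widehat\cZ$ which result from combining corollary 6 with the modular transformations of the two nomes.

\appendix
\section{Elliptic functions and free boson tools}\label{app:fun}
Let $X$ be an alphabet with power sums $X_n$. We set
\[
\Exp[f]=\exp\sum_{n>0}\frac{f_n}{n}~,\qquad \tau[f]=\exp\sum_{n>0}f_n\frac{\partial}{\partial X_n}~.
\]
The normal ordering rule and the trace over $\Lambda$ are
\begin{equation}\label{wick}
\begin{aligned}
\tau[f]\Exp[Xg]&=\Exp[fg]\Exp[Xg]\,\tau[f]~,\\
\operatorname{Tr}\big(Q^d\Exp[Xg]\,\tau[f]\big)&=\Exp\big[Q(1+fg)/(1-Q)\big]~.
\end{aligned}
\end{equation}

For a finite sum of monomials $f=\sum\pm e$, $\Exp[f]$ is the rational function $\prod(1-e)^{\mp1}$. Put $f^\vee=\sum\pm e^{-1}$, $\operatorname{rk}f=\sum\pm1$ and $\det f=\prod e^{\pm1}$. Then
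\begin{equation}\label{refl}
\Exp[f^\vee]=(-1)^{\operatorname{rk}f}\det f\,\Exp[f]~.
\end{equation}
Suppose that $\operatorname{rk}f=0$ and that the monomials $e$ with positive sign are distinct. Partial fractions then give
\begin{equation}\label{delta}
\Exp[zf^\vee]-\det f\,\Exp[f/z]=\sum_{e}\Exp[ef^\vee-1]\,\delta(z/e)~,
\end{equation}
where the sum is over those monomials and the two terms on the left are expanded in $z$ and $z^{-1}$.

We identify the box $(i,j)$ with the monomial $\chi=q^{j-1}t^{1-i}$, and write $\Add\,\lambda$ and $\Rem\,\lambda$ for the addable and removable boxes. We set $T_\lambda=\prod_{\chi\in\lambda}\chi$ and
\begin{align*}
Y_\lambda&=1-\omega\sum_{\chi\in\lambda}\chi=\sum_{\chi\in\Add\,\lambda}\chi-p\sum_{\chi\in\Rem\,\lambda}\chi~,\\
E_{\lambda\mu}&=\frac{1-Y_\lambda\bar Y_\mu}{\omega}=\sum_{(i,j)\in\lambda}q^{\lambda_i-j}t^{\mu'_j-i+1}+\sum_{(i,j)\in\mu}q^{j-\mu_i-1}t^{i-\lambda'_j}~.
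\end{align*}
Thus $Y_\lambda$ has rank 1 and determinant 1. Moreover $\bar E_{\lambda\mu}=pE_{\mu\lambda}$ and $\det E_{\lambda\mu}=p^{-|\mu|}T_\lambda/T_\mu$.

The theta and elliptic Gamma functions are
\begin{equation}\label{gamma}
\Theta(x;q')=\Exp\Big[-\frac{x+q'/x}{1-q'}\Big]~,\qquad \Gamma(x;q,q')=\Exp\Big[\frac{x-qq'/x}{(1-q)(1-q')}\Big]~.
\end{equation}
The elliptic Nekrasov factor, in the conventions of \cite{Nieri}, is
\begin{equation}\label{Nexp}
\sN_{\lambda\mu}(x)=\prod_{e\in E_{\lambda\mu}}\Theta(xe;q')=\Exp\Big[-\frac{xE_{\lambda\mu}+pq'x^{-1}E_{\mu\lambda}}{1-q'}\Big]~.
\end{equation}
For $x$ independent of $q,t$ in the second formula, it satisfies
\begin{gather}
\sN_{\lambda\mu}(x)=\sN_{\mu\lambda}(pq'/x)~,\qquad \overline{\sN_{\lambda\mu}(p^rx)}=\sN_{\mu\lambda}(p^{1-r}x)~,\label{Nsym}\\
\sN_{\lambda\mu}(q'x)=(-x)^{-|\lambda|-|\mu|}\,p^{|\mu|}\,T_\mu T_\lambda^{-1}\,\sN_{\lambda\mu}(x)~.\label{Nshift}
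\end{gather}

\section{Twisting the coproduct}\label{app:twist}
We first verify (\ref{table}). Its second column is (\ref{Dminus}) for the basis $(b,a[1])$, combined with (\ref{R0}). For the first column, put
\[
\begin{aligned}
e(z)&=\textstyle\sum_kP_{b+ka}z^k~, & \Psi(z)&=\textstyle\sum_{k\geq0}\Psi_{ka}z^k~,\\
f(z)&=\textstyle\sum_kP_{(b-ka)[1]}z^k~, & \widetilde\Psi(z)&=\textstyle\sum_{k\geq0}\Psi_{ka[1]}z^{-k}~.
\end{aligned}
\]
By (\ref{R0}) and (\ref{R2}), the commutator with $P_{na}$ multiplies $e$ by $z^{-n}$ and $f$ by $-K_a^nz^{-n}$. The commutator with $P_{na[1]}$ multiplies $e$ by $-z^n$ and $f$ by $z^n$. Hence conjugation by $R_a$ acts as
\[
\begin{aligned}
e\otimes1&\mapsto e\otimes\widetilde\Psi~, & 1\otimes e&\mapsto\Psi^{-1}\otimes e~,\\
f(z)\otimes1&\mapsto f(z)\otimes\widetilde\Psi\big(z/(K_a\otimes1)\big)^{-1}~, & 1\otimes f&\mapsto\Psi\otimes f~.
\end{aligned}
\]
Inserting this in (\ref{Dminus}) gives the entries for $P_b$ and $P_{b[1]}$. The other two follow from (\ref{R1}).

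We now prove lemma 1. The argument uses the $SL(2,\Z)$ symmetry in the spirit of the proof of the five-term relation by Garsia and Mellit \cite{GM}. Let
\[
\cD_{ab}(g)=J_{ab}\Delta_a^+(g)J_{ab}^{-1}-\Delta_b^-(g)~.
\]
It suffices to show that $\cD_{ab}$ vanishes on the four generators in (\ref{table}). Assign to $P_a,P_b,P_{a[1]},P_{b[1]}$ the base weights $0,0,-a,-b$. Each weight in either term of $\cD_{ab}(g)$ is the base weight of $g$ plus $ia+jb$ with $i,j\geq0$. We call $(i,j)$ its excess. Let $S$ be the set of excesses of the non-zero components of $\cD_{ab}$ on these generators. Since all bases are related by automorphisms, $S$ does not depend on the basis.

{\it Small excesses}. All weights of $J_{ab}-1$ have $i,j\geq1$, and the two columns of (\ref{table}) agree on the terms with $ij=0$. So $i,j\geq1$ on $S$.

Modulo weights with $j\geq2$ we have $J_{ab}=1+\alpha_1\sum_{k\geq1}P_{b+ka}\otimes P_{(b+ka)[1]}$. The relations
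\[
\alpha_1[P_{(b+ka)[1]},P_b]=-\Psi_{ka[1]}~,\qquad \alpha_1[P_{b+ka},P_{b[1]}]=-K_b\Psi_{ka}
\]
show that conjugation cancels the terms $k\geq1$ in $\Delta_a^+(P_b)$ and $\Delta_a^+(P_{b[1]})$. Hence the excesses for these two generators have $j\geq2$.

Modulo weights with $i\geq2$ we have $J_{ab}=1+\alpha_1\sum_{k\geq1}P_{a+kb}\otimes P_{(a+kb)[1]}$. The relations
\[
\alpha_1[P_{(a+kb)[1]},P_a]=K_a\Psi_{kb[1]}~,\qquad \alpha_1[P_{a+kb},P_{a[1]}]=\Psi_{kb}
\]
show that conjugation produces the terms $k\geq1$ in $\Delta_b^-(P_a)$ and $\Delta_b^-(P_{a[1]})$. Hence the excesses for these two generators have $i\geq2$.

{\it Descent}. Put $c=a+b$. From $J_{ab}=J_{cb}R_cJ_{ac}$ we get
\begin{equation}\label{rec}
\cD_{ab}(g)=\cD_{cb}(g)+J_{cb}R_c\,\cD_{ac}(g)\,(J_{cb}R_c)^{-1}~.
\end{equation}
Suppose that $S$ is non-empty, and take $(i,j)\in S$ with $i+j$ minimal.

Assume first that it occurs for $g=P_b$ or $P_{b[1]}$, so that $j\geq2$. Then $g$ is one of the four generators for the basis $(c,b)$. The excesses of $\cD_{cb}(g)$, written in the basis $(a,b)$, are $(i',i'+j')$ with $(i',j')\in S$. Their sum exceeds $i'+j'$, so they cannot contribute to $(i,j)$.

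For the other term of (\ref{rec}) we use
\[
P_b=[P_c,P_{a[1]}]~,\qquad P_{b[1]}=K_a^{-1}[P_{c[1]},P_a]~.
\]
In both commutators, the base weights for the basis $(a,c)$ add up to the base weight of $g$ minus $a$. The map $\cD_{ac}$ is a difference of two homomorphisms, so it obeys a twisted Leibniz rule. The conjugation in (\ref{rec}) can only increase weights. It follows that $(i,j)\geq(i'+j'-1,j')$ componentwise for some $(i',j')\in S$. Then $i+j\geq(i'+j')+(j'-1)$. Minimality forces $j'=1$ and $(i,j)=(i',1)$, which contradicts $j\geq2$.

If $(i,j)$ occurs for $P_a$ or $P_{a[1]}$, the two terms of (\ref{rec}) exchange roles. We use $P_a=K_b^{-1}[P_{b[1]},P_c]$ and $P_{a[1]}=[P_b,P_{c[1]}]$, and find $(i,j)\geq(i',i'+j'-1)$. Minimality forces $i=1$, which contradicts $i\geq2$. Hence $S$ is empty. \hfill$\square$

\section{The crossing operator}\label{app:cross}
We prove lemma 2. It is enough to impose (\ref{int}) for $P_{nb}$, $P_{nb[1]}$, $\sE$ and $\sF$. Note that $\zeta_m(a)=u/p$ and $\zeta_m(b)=1/u$. Write $C_{\lambda\mu}=u^dS_{\lambda\mu}$ and
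\[
W=Y_\lambda-Y_\mu/u~,\qquad \widetilde W=Y_\mu/u-Y_\lambda/p~.
\]
Both have rank 0, and their determinants are $u$ and $p/u$.

By (\ref{Dminus}), (\ref{Vver}) and (\ref{Hhor}), the relations for $P_{nb}$ and $P_{nb[1]}$ are
\[
[n\,\partial/\partial X_n,S_{\lambda\mu}]=(W/\omega)_nS_{\lambda\mu}~,\qquad [S_{\lambda\mu},X_n]=(\widetilde W^\vee)_nS_{\lambda\mu}~.
\]
They hold exactly when $S_{\lambda\mu}=c_{\lambda\mu}U_{\lambda\mu}$, where $c_{\lambda\mu}$ is a scalar and $U_{\lambda\mu}=\Exp[XW/\omega]\,\tau[\widetilde W^\vee]$. Adding a box gives
\begin{equation}\label{box}
U_{\lambda+\chi,\mu}=\;:\!U_{\lambda\mu}D(\chi)\!:~,\qquad U_{\lambda,\mu+\chi}=\;:\!U_{\lambda\mu}D^*(\chi/u)\!:~.
\end{equation}
We also have
\begin{equation}\label{fuse}
:\!D(z)D^*(z)\!:\;=\tau[(\omega-\bar\omega)/z]~,\qquad :\!D(z)D^*(z/p)\!:\;=\Exp[(p^{-1}-1)zX]~.
\end{equation}

Put $\Psi^+(z)=\sum_{k\geq0}\Psi_{kb}z^{-k}$ and $\Psi^-(z)=\sum_{k\geq0}\Psi_{kb[1]}z^k$. On $\cH$ they act as $\tau[(\omega-\bar\omega)/z]$ and $\Exp[(1-p)zX]$. On $H_\lambda\in\cV$ they act as $\Exp[(1-p^{-1})Y_\lambda/z]$ and $\Exp[(1-p)z\bar Y_\lambda]$. With $\hat z=z/(1\otimes K_b)$, the coproduct reads
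\[
\Delta^-_b\sE(z)=1\otimes\sE(z)+\sE(\hat z)\otimes K_a\Psi^-(\hat z)~,\qquad
\Delta^-_b\sF(z)=\sF(z)\otimes1+\Psi^+(z)\otimes\sF(z)~.
\]
The remaining relations are $C\Delta\sE(z)=(u/p)\Delta\sE(uz)C$ and $C\Delta\sF(z)=(p/u)\Delta\sF(uz)C$. After normal ordering, their $(\lambda,\mu)$ components are
\begin{align*}
&c_{\lambda\mu}\big(\Exp[zW^\vee]-u\Exp[W/z]\big):\!U_{\lambda\mu}D(z)\!:\;
=p\sum_{\chi\in\Add\,\lambda}d^+_{\lambda,\chi}\,\delta(z/\chi)\,S_{\lambda+\chi,\mu}\\
&\hspace{3cm}-u\sum_{\chi\in\Rem\,\mu}d^+_{\mu-\chi,\chi}\,\delta\Big(\frac{uz}{p\chi}\Big)\Exp[(p^{-1}-1)zX]\,S_{\lambda,\mu-\chi}~,\\
&c_{\lambda\mu}\Big(\Exp[z\widetilde W^\vee]-\frac pu\Exp[\widetilde W/z]\Big):\!U_{\lambda\mu}D^*(z)\!:\;
=-\frac\omega u\sum_{\chi\in\Add\,\mu}d^-_{\mu+\chi,\chi}\,\delta(uz/\chi)\,S_{\lambda,\mu+\chi}\\
&\hspace{3cm}+\bar\omega\sum_{\chi\in\Rem\,\lambda}d^-_{\lambda,\chi}\,\delta(z/\chi)\,S_{\lambda-\chi,\mu}\,\tau[(\omega-\bar\omega)/z]~.
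\end{align*}
By (\ref{delta}), each left side is a sum of $\delta$ functions with the same supports as the right side. By (\ref{box}) and (\ref{fuse}), the operators agree on these supports. Using (\ref{pieri}), both relations therefore reduce to the same pair of recursions:
\begin{equation}\label{crec}
\frac{c_{\lambda+\chi,\mu}}{c_{\lambda\mu}}=p^{-1}\Exp[-u\chi\bar Y_\mu]~,\qquad
\frac{c_{\lambda,\mu+\chi}}{c_{\lambda\mu}}=-\frac{u\,d^+_{\mu,\chi}}{\omega\,d^-_{\mu+\chi,\chi}}\Exp[-p\chi\bar Y_\lambda/u]~.
\end{equation}
These determine $c_{\lambda\mu}$ from $c_{\emptyset\emptyset}=1$, which proves uniqueness.

For existence, take $c_{\lambda\mu}=p^{-|\lambda|}\Exp[E_{\mu\mu}-uE_{\lambda\mu}]$. We have
\[
E_{\lambda+\chi,\mu}-E_{\lambda\mu}=\chi\bar Y_\mu~,\qquad E_{\lambda,\mu+\chi}-E_{\lambda\mu}=Y_\lambda/(p\chi)~.
\]
The first identity gives the first recursion. The second ratio in (\ref{crec}) equals
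\[
\Exp[\chi\bar Y_\mu-1]\;\Exp\Big[\frac{Y_{\mu+\chi}}{p\chi}+1\Big]\;\Exp\Big[-\frac{uY_\lambda}{p\chi}\Big]~.
\]
By (\ref{refl}), these three factors are $d^+_{\mu,\chi}$, $\;p\chi/(\omega d^-_{\mu+\chi,\chi})$ and $-(u/p\chi)\Exp[-p\chi\bar Y_\lambda/u]$, as required. \hfill$\square$

\section{Moves on the periodic web}\label{app:moves}
We verify (\ref{moves}). A star denotes the data of the new web, and in all three cases we put $\lambda^*_c=\lambda_{c+b}$. By (\ref{Nsym}), the product of the numerators in (\ref{inst}) can be written as
\begin{equation}\label{num}
\prod_c\prod_{k=1}^N\sN_{\lambda_{c+b}\lambda_{c+ka}}(p^{1/2}x_{c,k}/m_c)~.
\end{equation}

{\it Shear}. Here $x^*_{c,k}=x_{c+b,k}$, so the denominators and the powers of $v$ are unchanged. Since $x^*_{c,k}m^*_{c+ka}=x_{c,k+1}/m_c$, the new numerators are exactly (\ref{num}). In the perturbative part, including the conifold factors, the families $\{x_{c,k}m_{c+ka}\}_{k\geq0}$ and $\{x_{c,k}/m_c\}_{k\geq1}$ are exchanged.

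{\it Flop}. Again $x^*_{c,k}=x_{c+b,k}$, and now $x^*_{c,k}m^*_{c+ka}=x_{c,k}/m_c$. The new numerators are (\ref{num}) with the range $0\leq k\leq N-1$. By (\ref{Nshift}), replacing $k=N$ by $k=0$ extracts the factor $\prod_c(m_cm_{c+b})^{|\lambda_{c+b}|}$. This turns $v_c$ into $v^*_{c+b}$. In (\ref{pert}) the first two terms are exchanged.

{\it Rotation}. Here $x^*_{c+ka,k}=x_{c+b,k}$. The new numerators and denominators are
\[
\sN_{\lambda_{c+ka+b}\lambda_c}(p^{1/2}x_{c,k}m_{c+ka})~,\qquad \sN_{\lambda_{c+ka}\lambda_c}(x_{c,k})~,\qquad 0\leq k\leq N-1~.
\]
By (\ref{Nsym}), the bar of (\ref{inst}) has the same numerators, and the same denominators with the range $1\leq k\leq N$. The relation $\sN_{\lambda\lambda}(q')=p^{|\lambda|}\sN_{\lambda\lambda}(1)$ then turns the barred weight $p^{1/2}v$ back into $p^{-1/2}v$. Finally, the rotation permutes the terms of (\ref{pert}), and $p^{1/2}/\omega$ and $(1+p)/\omega$ are fixed by the bar. \hfill$\square$

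\end{document}
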